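# Stochastic homogenization of viscous Hamilton–Jacobi–Bellman equations without superlinear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex second-order Hamilton–Jacobi–Bellman equations in stationary ergodic media under hyperbolic scaling. First-order convex equations homogenize whenever the Hamiltonian is coercive. The general theorems for viscous equations require superlinear growth in the gradient, which excludes every control problem with bounded drifts. We prove almost sure homogenization, in every dimension, for coercive Hamiltonians of linear growth. The result covers fully nonlinear uniformly elliptic equations and arbitrarily degenerate semilinear equations in divergence form. It also covers degenerate equations in nondivergence form under a Fichera-type inequality, and a smooth periodic example shows that the threshold in this inequality is sharp. The proof shows that, for convex equations, a large-scale Lipschitz bound on solutions implies homogenization.

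*MSC:* 35B27, 35F21, 60K37, 93E20.

*Keywords:* stochastic homogenization, viscous Hamilton–Jacobi equation, linear growth, ergodic control, random environment.

## 1. Introduction

A basic question about control in a random medium is whether the optimal cost over a long horizon obeys a law of large numbers. For controlled diffusions, this is the homogenization problem for

$$
u^\varepsilon_t+F(\varepsilon D^2u^\varepsilon,Du^\varepsilon,x/\varepsilon,\omega)=0\quad\text{in }\mathbb R^d\times(0,\infty),\qquad u^\varepsilon(\cdot,0)=g, \tag{1.1}
$$

where $F$ is convex in its first two arguments and stationary ergodic in space. One asks whether $u^\varepsilon$ converges almost surely to the solution of a deterministic equation

$$
u_t+\overline H(Du)=0,\qquad u(\cdot,0)=g. \tag{1.2}
$$

For first-order equations with a convex coercive Hamiltonian, this was proved by Souganidis [22] and by Rezakhanlou and Tarver [21]. Lions and Souganidis [19] and Kosygina, Rezakhanlou and Varadhan [14] treated viscous equations of the form $F=-\operatorname{tr}(A(y)X)+H(p,y)$. Armstrong and Tran [4] extended these results to Hamiltonians that are coercive only on average. Convexity cannot be dropped [12], or even weakened to quasiconvexity [13].

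All of these viscous theorems assume that $H$ grows superlinearly in $p$. In control terms, arbitrarily large drifts must be available. To our knowledge, the case of linear growth has remained open in general ergodic media, even for the viscous eikonal equation

$$
u_t^\varepsilon-\varepsilon\Delta u^\varepsilon+c(x/\varepsilon)|Du^\varepsilon|=V(x/\varepsilon),\qquad \inf c>0. \tag{1.3}
$$

This article treats that case. We also allow the diffusion matrix to be controlled, or to be degenerate.

### 1.1. Contributions and comparisons

The closest result for linear growth is due to Armstrong and Cardaliaguet [3]. They allow nonconvex and quasilinear equations and obtain a rate of convergence. They require a finite range of dependence, positive homogeneity of $H$, and a strong coercivity condition introduced by Lions and Souganidis [18] for periodic and almost periodic media. For (1.3), the last two requirements mean that $V=0$ and that $c^2$ dominates a multiple of $|Dc|$. For forced mean curvature motion, homogenization can fail without a condition of this kind [7]. We show that (1.3) needs none of the three requirements, and that the same is true of every uniformly elliptic coercive Bellman equation with bounded Lipschitz coefficients.

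For degenerate diffusions the answer depends on the form of the equation. In divergence form, convexity and coercivity suffice. In nondivergence form they do not, and the Hamiltonian must also overcome the drift $\operatorname{div}A$ in the directions where $A$ degenerates. A superlinear Hamiltonian absorbs this drift, so the distinction does not arise in the earlier theory.

The proof has a probabilistic part and a deterministic part.

The probabilistic part adapts the weak compactness argument of Lions and Souganidis [20] to time averages. It then passes from affine to general data by perturbed test functions, as in [11, 10]. This gives convergence in probability and an almost sure lower bound. We obtain the almost sure upper bound by repeated comparison with cones, without the metric problem or the subadditive ergodic theorem.

The deterministic part bounds oscillations uniformly in time. In the elliptic case it combines a Lyapunov function with the Harnack inequality, a technique from ergodic control; see [2] and [1, Section 3.6]. In the degenerate case we use a level-set argument of De Giorgi type, similar to one used for the G-equation in [8]. We combine it with a Bernstein function that contains both $|Du|^2$ and $ADu\cdot Du$. Related auxiliary forms occur in Krylov's quasiderivative method [15] and in sub-Riemannian gradient estimates [6]. For gradient bounds in periodic media, see [18, 17].

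In summary:

- We prove almost sure homogenization without superlinearity, mixing or homogeneity.
- We include fully nonlinear equations, in which the diffusion is controlled.
- We give a homogenization criterion that requires neither coercivity nor ellipticity.
- We identify a sharp coercivity threshold for degenerate equations in nondivergence form.

### 1.2. Organization

Section 2 describes the model and states the main results, Theorems 2.1 and 2.2. Section 3 proves the homogenization criterion. Section 4 contains the deterministic estimates needed to verify it, and Section 5 completes the proofs.

### 1.3. Notation

We write $B_R(x)$ for an open ball and $|\cdot|$ for the Euclidean or Frobenius norm. For $A\ge0$ we set $|p|_A=(Ap\cdot p)^{1/2}$ and $(\operatorname{div}A)_k=\sum_i\partial_iA_{ik}$. We also let

$$
\mathcal D_\Gamma=\{g\in C^2(\mathbb R^d):|Dg|+|D^2g|\le\Gamma\}.
$$

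Every uniformly continuous function on $\mathbb R^d$ is a uniform limit of elements of $\bigcup_\Gamma\mathcal D_\Gamma$. Solutions are viscosity solutions with at most linear growth on bounded time intervals. Constants $C$ may change from line to line, and are deterministic unless stated otherwise.

## 2. The Bellman equation in a random medium

### 2.1. The model

Let $(\tau_y)_{y\in\mathbb R^d}$ be a measurable, measure-preserving, ergodic action on a probability space $(\Omega,\mathfrak F,\mathbb P)$. For a countable set $\mathbb U$, let

$$
F(X,p,y,\omega)=\sup_{a\in\mathbb U}\bigl\{-\operatorname{tr}(A_a(y,\omega)X)+H_a(p,y,\omega)\bigr\}.
$$

A compact metric control set reduces to this case when the coefficients are continuous in $a$. The coefficients are jointly measurable and stationary, so that $F(X,p,y+z,\omega)=F(X,p,y,\tau_z\omega)$. We usually suppress $\omega$.

The following hold with a constant $\Lambda\ge1$ independent of $a$ and $\omega$.

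**(A1)** *Diffusion.* $A_a=\sigma_a\sigma_a^{\mathsf T}$, where $|\sigma_a|\le\Lambda$ and $\sigma_a$ is $\Lambda$-Lipschitz.

**(A2)** *Convexity and linear growth.* $H_a$ is convex in $p$, $|H_a(0,y)|\le\Lambda$, and

$$
|H_a(p,y)-H_a(q,z)|\le\Lambda|p-q|+\Lambda(1+|p|)|y-z|.
$$

When $\mathbb U$ is a singleton, we call the equation *semilinear*, drop the index, and set

$$
G(p,y)=H(p,y)+\operatorname{div}A(y)\cdot p .
$$

The operator then has the two expressions

$$
-\operatorname{tr}(AD^2u)+H(Du,y)=-\operatorname{div}(ADu)+G(Du,y).
$$

**Assumption 2.1.** For a fixed $\alpha\in(0,1)$, one of the following holds for all $p,y,\omega$.

**(a)** *Uniformly elliptic equations.* $A_a\ge\Lambda^{-1}I$ for all $a$, and $F(0,p,y)\ge\Lambda^{-1}|p|-\Lambda$.

**(b)** *Divergence form.* The equation is semilinear, $\|A\|_{C^{2,\alpha}(\mathbb R^d)}\le\Lambda$, and $G(p,y)\ge\Lambda^{-1}|p|-\Lambda$.

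**(c)** *Nondivergence form.* The equation is semilinear, $\|A\|_{C^{2,\alpha}(\mathbb R^d)}\le\Lambda$, $H(p,y)\ge\Lambda^{-1}|p|-\Lambda$, and

$$
G(p,y)+\Lambda|p|_{A(y)}\ge\Lambda^{-1}|p|-\Lambda. \tag{2.1}
$$

**Remark 2.1.** A nonnegative matrix with bounded second derivatives has a Lipschitz square root, with a constant controlled by those derivatives [23, Theorem 5.2.3]. Thus (b) admits every nonnegative $A$ that is bounded in $C^{2,\alpha}$.

Inequality (2.1) is a strict Fichera condition on the characteristic directions. It holds in case (b). After enlarging $\Lambda$, it follows from the coercivity of $H$ whenever $|\operatorname{div}A\cdot p|\le C|p|_A$. This includes constant matrices and scalar matrices, and hence the whole case $d=1$.

### 2.2. The homogenization problem

The proofs of the following results are in Section 5.

**Theorem 2.1.** *Let* (A1), (A2) *and Assumption 2.1 hold. There exist a deterministic, convex, Lipschitz, coercive function $\overline H$ and an event of probability one with the following property. On this event, for every uniformly continuous $g$, the solution of* (1.1) *converges to the solution of* (1.2) *locally uniformly on $\mathbb R^d\times[0,\infty)$.*

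Coercivity of $H$ alone does not suffice in case (c).

**Theorem 2.2.** *Let $d\ge2$. There are smooth periodic functions $A\ge0$ and $V$, with $\sup|\operatorname{div}A|=1$, such that for $c>0$ the equation*

$$
u^\varepsilon_t-\varepsilon\operatorname{tr}\bigl(A(x/\varepsilon)D^2u^\varepsilon\bigr)+c|Du^\varepsilon|=V(x/\varepsilon) \tag{2.2}
$$

*homogenizes if and only if $c>1$. For $c=1$ one has $G\ge-1$. Hence the term $\Lambda^{-1}|p|$ in* (2.1) *cannot be removed.*

As usual, a periodic medium is made stationary ergodic by a uniform random translation.

For the control interpretation, consider

$$
dY_t=b(Y_t,a_t)\,dt+\sqrt2\,\sigma(Y_t,a_t)\,dB_t
$$

with running cost $r$. Here $b,\sigma,r$ are stationary, and are bounded and Lipschitz in space uniformly in $a$ and $\omega$. The value

$$
J_T(x,\omega)=\inf_{(a_t)}E_x\int_0^T r(Y_t,a_t)\,dt
$$

solves (1.1) with $\varepsilon=1$, $g=0$ and $H_a=-b(\cdot,a)\cdot p-r(\cdot,a)$. Theorem 2.1 therefore gives the following.

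**Corollary 2.1.** *Suppose that $\sigma\sigma^{\mathsf T}$ is uniformly positive definite, and that the closed convex hull of $\{b(y,a):a\in\mathbb U\}$ contains a fixed ball about the origin. Then almost surely, for every $R>0$,*

$$
\lim_{T\to\infty}\ \sup_{|x|\le RT}\Bigl|\frac{J_T(x,\omega)}T+\overline H(0)\Bigr|=0 .
$$

## 3. A homogenization criterion for convex equations

Assumption 2.1 is not used in this section.

### 3.1. The Cauchy problem

Let $S_tg$ be the solution of (1.1) with $\varepsilon=1$. Then

$$
u^\varepsilon(x,t)=\varepsilon S_{t/\varepsilon}g_\varepsilon(x/\varepsilon),\qquad g_\varepsilon=\varepsilon^{-1}g(\varepsilon\,\cdot).
$$

We use three standard consequences of (A1) and (A2); see [9].

**(V1)** Comparison holds between semicontinuous sub- and supersolutions, both on bounded cylinders and in the class of linear growth. Solutions exist, and they are stable under half-relaxed limits. Since $F$ is Lipschitz in $(X,p)$, the whole-space case is localized with the penalty $\eta e^{Ct}(1+|x|^2)$.

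**(V2)** Convex combinations of subsolutions are subsolutions. To see this, double the variables and add the two subsolution inequalities with the same index $a$. The convexity of $H_a$ then gives the inequality for that index.

**(V3)** If $g\in\mathcal D_\Gamma$, then $|S_tg-S_sg|\le C_0|t-s|$, where $C_0=\Lambda^2\Gamma+\Lambda(1+\Gamma)$. This follows by comparison with $g\pm C_0t$. Consequently each $v=S_tg$ satisfies $|F(D^2v,Dv,y)|\le C_0$ in the viscosity sense.

### 3.2. The structural assumption

**Assumption 3.1.** For every $\Gamma$ there is a constant $K(\Gamma)$ such that

$$
|S_tg(x)-S_tg(y)|\le K(\Gamma)(1+|x-y|)
$$

for all $g\in\mathcal D_\Gamma$, $t\ge0$, $x,y\in\mathbb R^d$ and $\omega\in\Omega$.

**Theorem 3.1.** *Under* (A1), (A2) *and Assumption 3.1, the conclusion of Theorem 2.1 holds, except that $\overline H$ need not be coercive.*

### 3.3. Technical proofs

If $g\in\mathcal D_\Gamma$ and $\varepsilon\le1$, then $g_\varepsilon\in\mathcal D_\Gamma$. Hence

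$$
|u^\varepsilon(x,t)-u^\varepsilon(x',t')|\le C(\varepsilon+|x-x'|+|t-t'|). \tag{3.1}
$$

Let $u_p$ be the solution with $\varepsilon=1$ and initial datum $p\cdot y$. By uniqueness,

$$
u_p(y,t,\omega)=p\cdot y+u_p(0,t,\tau_y\omega). \tag{3.2}
$$

The random variables $\xi_n=u_p(0,n)/n$ are uniformly bounded. Define

$$
\overline H(p)=-\limsup_{n\to\infty}\mathbb E\,\xi_n .
$$

**Lemma 3.1.** *For each $p$ there is, almost surely, an upper semicontinuous subsolution $W_p$ of the equation with $\varepsilon=1$ such that*

$$
\sup_{|y|\le R}\ \sup_{t\ge0}\,|W_p(y,t)-p\cdot y+t\overline H(p)|=o(R)\qquad\text{as }R\to\infty .
$$

*Proof.* By (V2), the functions

$$
U_n(y,t)=\frac1n\sum_{k=0}^{n-1}\bigl(u_p(y,t+k)-u_p(0,k)\bigr)
$$

are subsolutions. They vanish at $(0,0)$ and satisfy (3.1) with $\varepsilon=1$. For fixed $z\in\mathbb Z^d$ and a fixed integer $j\ge0$, telescoping and (3.2) give

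$$
U_n(z,j)=p\cdot z+\chi_n(z)+j\xi_n+O(1/n). \tag{3.3}
$$

Here $\chi_n(z)=f_n\circ\tau_z-f_n$ and $f_n=n^{-1}\sum_{k<n}u_p(0,k)$. We have $|\chi_n(z)|\le C|z|$.

Choose a subsequence along which $\mathbb E\xi_n\to-\overline H(p)$, and along which $\xi_n$ and all the $\chi_n(z)$ converge weakly in $L^2(\Omega)$. Call the limits $\xi$ and $\chi(z)$. Since $|\xi_n\circ\tau_y-\xi_n|\le C(1+|y|)/n$, the limit $\xi$ is translation invariant. By ergodicity, $\xi=-\overline H(p)$.

Apply Mazur's lemma in a weighted direct sum of copies of $L^2(\Omega)$. It gives convex combinations of tails of the subsequence along which all these variables converge strongly. After a further extraction, they converge almost surely.

Let $W_p$ be the upper half-relaxed limit of the same convex combinations of the $U_n$. It is a subsolution by (V1) and (V2). By (3.1) and (3.3),

$$
|W_p(y,t)-p\cdot y+t\overline H(p)-\chi(\lfloor y\rfloor)|\le C .
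$$

It remains to show that $\chi$ is sublinear. The relations

$$
\chi(z+z')=\chi(z)+\chi(z')\circ\tau_z,\qquad |\chi(z)|\le C|z|
$$

pass to the limit. Moreover, $\chi(z)$ is orthogonal to every $\tau_z$-invariant function, because each $\chi_n(z)$ is. Birkhoff's theorem gives $\chi(kz)/k\to0$ almost surely, for every $z\in\mathbb Z^d$. Since $\chi$ is Lipschitz and rational directions are dense, $\chi(z)=o(|z|)$. ∎

**Lemma 3.2.** *For every $p$,*

$$
\varepsilon u_p(x/\varepsilon,t/\varepsilon)\longrightarrow p\cdot x-t\overline H(p)
$$

*locally uniformly in probability. The function $\overline H$ is convex and $\Lambda$-Lipschitz.*

*Proof.* Let $\eta>0$. For a sufficiently large random constant $C_\eta$, the function

$$
W_p-\eta(1+|y|^2)^{1/2}-C\eta t-C_\eta
$$

is a subsolution that lies below $p\cdot y$ at time zero. Comparison gives $\liminf\xi_n\ge-\overline H(p)$ almost surely.

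By bounded convergence, the negative part of $\xi_n+\overline H(p)$ tends to zero in $L^1$. By the definition of $\overline H(p)$, so does the positive part. Now (3.2) and (V3) give convergence in probability at each fixed $(x,t)$, and (3.1) makes it locally uniform.

By (V2), $u_{\theta p+(1-\theta)q}\ge\theta u_p+(1-\theta)u_q$ for $\theta\in[0,1]$. By (A2) and comparison, $u_q\ge u_p+(q-p)\cdot y-\Lambda|p-q|t$. These inequalities give the last assertion. ∎

**Lemma 3.3.** *Fix $\omega$ and a sequence $\varepsilon_n\to0$. Suppose that for every $p\in\mathbb Q^d$ there are subsolutions $w_p^n$ of the $\varepsilon_n$-equation that converge locally uniformly to $p\cdot x-t\overline H(p)$. Then $\liminf u^{\varepsilon_n}\ge u$ for every $g\in\mathcal D_\Gamma$, where $u$ solves* (1.2). *With supersolutions in place of subsolutions, $\limsup u^{\varepsilon_n}\le u$.*

*Proof.* By (3.1), every subsequence of $u^{\varepsilon_n}$ has a further subsequence that converges locally uniformly to a Lipschitz function $\tilde u$ with $\tilde u(\cdot,0)=g$. It suffices to show that $\tilde u$ is a supersolution of (1.2).

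Suppose that $\tilde u-\phi$ has a strict local minimum at $(x_0,t_0)$, with $t_0>0$, and that $\phi_t+\overline H(D\phi)<0$ there. Choose a rational $p$ close to $D\phi(x_0,t_0)$, and let $\psi=\phi-p\cdot x+t\overline H(p)$. On a small cylinder about $(x_0,t_0)$, for large $n$,

$$
\psi_t+\Lambda|D\psi|+\varepsilon_n\Lambda^2|D^2\psi|<0 .
$$

Hence $w_p^n+\psi$ is a subsolution on that cylinder, and it converges uniformly to $\phi$. By comparison, the maximum of $w_p^n+\psi-u^{\varepsilon_n}$ is attained on the parabolic boundary. In the limit this contradicts the strictness of the minimum.

The other assertion is symmetric. ∎

*Proof of Theorem 3.1.* The solution operators of (1.1) and (1.2) are contractions in the uniform norm. It is therefore enough to consider $g\in\mathcal D_\Gamma$. By (3.1), it is enough to prove pointwise convergence.

*The lower bound.* Apply Lemma 3.3 to the subsolutions $\varepsilon W_p(x/\varepsilon,t/\varepsilon)$, $p\in\mathbb Q^d$. This gives $\liminf_{\varepsilon\to0} u^\varepsilon\ge u$ on an event of probability one that does not depend on $g$.

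*Convergence in probability.* Every sequence $\varepsilon_n\to0$ has a subsequence along which the convergence in Lemma 3.2 holds almost surely for all rational $p$. Both parts of Lemma 3.3 then apply. Thus $u^\varepsilon\to u$ in probability. By contraction, this holds for every uniformly continuous datum.

*The upper bound.* Let $\overline L$ be the Legendre transform of $\overline H$. For Lipschitz data, the Hopf–Lax formula [5] states that

$$
u(x,t)=\inf_v\{g(x-tv)+t\overline L(v)\}. \tag{3.4}
$$

The infimum may be restricted to a fixed countable set of $v$ for which the points $(v,\overline L(v))$ are dense in the finite part of the graph of $\overline L$.

Fix such a $v$, and integers $K\ge K(\Gamma)$ and $T\ge1$. Define

$$
f_T(\omega)=S_T(K|\cdot|)(Tv).
$$

The variable $f_T/T$ equals $u^{1/T}(v,1)$ for the datum $K|x|$. These variables are uniformly bounded. By convergence in probability and (3.4),

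$$
\lim_{T\to\infty}\mathbb Ef_T/T\le\overline L(v). \tag{3.5}
$$

Let $U(y,s)=S_sg_\varepsilon(y)$. Assumption 3.1 gives $U(\cdot,s)\le U(y,s)+K+K|\cdot-y|$. By comparison and stationarity,

$$
U(y+Tv,s+T)\le U(y,s)+K+f_T(\tau_y\omega).
$$

Iterating $n=\lfloor t/(\varepsilon T)\rfloor$ times gives, for every $z\in\mathbb R^d$,

$$
u^\varepsilon(z+\varepsilon nTv,\varepsilon nT)\le g(z)+\varepsilon nK+\varepsilon\sum_{k=0}^{n-1}f_T\bigl(\tau_{(z+\varepsilon kTv)/\varepsilon}\,\omega\bigr). \tag{3.6}
$$

By the multiparameter ergodic theorem, almost surely $f_T(\tau_{\cdot/\varepsilon}\omega)\to\mathbb Ef_T$ weakly-$*$ in $L^\infty(\mathbb R^d)$. Its averages over balls of a fixed radius $\rho$ therefore converge uniformly for centres in compact sets. Average (3.6) over $z\in B_\rho(x-tv)$ and use (3.1). We obtain

$$
\limsup_{\varepsilon\to0}u^\varepsilon(x,t)\le g(x-tv)+C\rho+t\,\frac{K+\mathbb Ef_T}T .
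$$

Only countably many triples $(v,K,T)$ occur, so one event of probability one serves for all $g,x,t$. Let $\rho\to0$ and $T\to\infty$. By (3.5) and (3.4), $\limsup u^\varepsilon\le u$. ∎

## 4. Estimates uniform in time

This section is deterministic. Constants depend only on $d,\alpha,\Lambda,\Gamma$ and on the parameters displayed.

### 4.1. A Lyapunov function and the uniformly elliptic case

Set $R_0=4\Lambda^3$ and $M_0=\max\{\Gamma+1,\,4\Lambda(\Lambda+C_0)\}$.

**Lemma 4.1.** *Suppose that $F(0,p,y)\ge\Lambda^{-1}|p|-\Lambda$, and let $v=S_tg$ with $g\in\mathcal D_\Gamma$. For every $x_0$ there is $y\in B_{R_0}(x_0)$ such that*

$$
v(x)\le v(y)+M_0|x-y|\qquad\text{for all }x\in\mathbb R^d. \tag{4.1}
$$

*Proof.* Let $\mathcal V(x)=M_0(R_0^2+|x-x_0|^2)^{1/2}$. Since $|v-g|\le C_0t$ and $M_0>\Gamma$, the function $v-\mathcal V$ attains its maximum at some point $y$.

We have $D^2\mathcal V\le M_0I/R_0$. Hence, when $|x-x_0|\ge R_0$,

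$$
F(D^2\mathcal V,D\mathcal V,x)\ge\frac{M_0}{\sqrt2\,\Lambda}-\Lambda-\frac{M_0}{4\Lambda}>C_0 .
$$

By (V3), $y\in B_{R_0}(x_0)$. Since $\mathcal V$ is $M_0$-Lipschitz, (4.1) follows. ∎

**Proposition 4.1.** *Assumption 2.1(a) implies Assumption 3.1.*

*Proof.* Take $v,x_0,y$ as in Lemma 4.1. The function $w=v(y)+4M_0R_0-v$ is nonnegative in $B_{4R_0}(y)$. Let $\mathcal M^\pm$ be the Pucci operators with ellipticity constants $\Lambda^{-1}$ and $\Lambda^2$. By (V3),

$$
\mathcal M^-(D^2w)-\Lambda|Dw|\le C,\qquad \mathcal M^+(D^2w)+\Lambda|Dw|\ge-C .
$$

For nonnegative continuous viscosity solutions of these inequalities, the Krylov–Safonov Harnack inequality [24] gives $\sup_{B_{R_0}(y)}w\le C(w(y)+1)$. Therefore $v(y)\le v(x_0)+C$.

With (4.1), this yields $v(x)-v(x_0)\le C+M_0|x-x_0|$ for all $x$ and $x_0$. ∎

### 4.2. An oscillation bound for degenerate equations

For the rest of Section 4, case (b) or (c) holds, and $\sigma=\sqrt A$. We first work with *regular data*, meaning that:

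- $A$ is uniformly positive definite;
- $A$ and $g\in\mathcal D_\Gamma$ are smooth, and bounded together with all their derivatives;
- $H$ is smooth, and each of its derivatives is $O(1+|p|)$ uniformly in $y$.

Then $u(\cdot,t)=S_tg$ is smooth, and $u,Du,D^2u$ are bounded on bounded time intervals [16, Chapter V]. None of the constants below depends on this extra regularity or on the ellipticity constant.

**Lemma 4.2.** *Let $v=S_tg$ and $|Dv|\le M$. For every $x_0$, $R\ge1$ and $\theta\in(0,1)$,*

$$
\operatorname*{osc}_{B_R(x_0)}v\le\theta M+C_{R,\theta}.
$$

*Proof.* Put $r=\theta/2$.

*Case* (b). By (V3),

$$
-\operatorname{div}(ADv)+\Lambda^{-1}|Dv|\le C .
$$

Multiply by $e^{-\kappa|x-x_0|}$, with $\kappa=1/(2\Lambda^3)$, and integrate by parts. The diffusion term is absorbed by half of the gradient term, so

$$
\int|Dv|\,e^{-\kappa|x-x_0|}\,dx\le C .
$$

Let $m$ be the mean of $v$ on $B_{R+1}(x_0)$. Poincaré's inequality gives $\int_{B_{R+1}(x_0)}|v-m|\le C_R$. For $x\in B_R(x_0)$, the ball $B_r(x)$ thus contains a point where $|v-m|\le C_Rr^{-d}$. Hence $|v(x)-m|\le Mr+C_Rr^{-d}$, which proves the claim.

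*Case* (c). Let $y$ be given by Lemma 4.1, and let $\varrho=R+R_0+1$. On $B_{2\varrho}(y)$ define

$$
w=v(y)+2M_0\varrho+1-v\ge1,\qquad f=\log w .
$$

Write $m=f(y)=\log(2M_0\varrho+1)$. By (2.1) and (V3),

$$
\operatorname{div}(ADw)+\Lambda^{-1}|Dw|\le C+\Lambda|Dw|_A .
$$

Since $\operatorname{div}(ADf)=w^{-1}\operatorname{div}(ADw)-|Df|_A^2$, it follows that

$$
\operatorname{div}(ADf)+\Lambda^{-1}|Df|+\tfrac12|Df|_A^2\le C . \tag{4.2}
$$

Test (4.2) with the square of a cutoff function. The cross term is absorbed by $\frac12|Df|_A^2$, and we obtain

$$
\int_{B_\varrho(y)}|Df|\le C_R. \tag{4.3}
$$

We next show that $f\le m+1$ on a set whose measure is bounded below. On $\overline B_1(y)$ let

$$
\varphi=f+(m+2)|x-y|^2,\qquad s_0=\min\varphi\le m .
$$

For $s_0<s\le s_0+1$, the set $E_s=\{\varphi<s\}$ is compactly contained in $B_1(y)$. By (4.2),

$$
\operatorname{div}(AD\varphi)+\Lambda^{-1}|D\varphi|\le C_R .
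$$

Test this with $\min\{(s-\varphi)^+/\eta,1\}$ and let $\eta\to0$. The divergence term contributes a nonnegative amount, so $\int_{E_s}|D\varphi|\le C_R|E_s|$.

Set $J(s)=\int(s-\varphi)^+$, so that $J'(s)=|E_s|$ almost everywhere. The Hölder and Sobolev inequalities give

$$
J(s)\le C|E_s|^{1/d}\int_{E_s}|D\varphi|\le C_R\,J'(s)^{1+1/d}.
$$

Since $J(s)>0$ for $s>s_0$, we have $(J^{1/(d+1)})'\ge1/C_R$ on $(s_0,s_0+1)$. Therefore

$$
|\{f\le m+1\}\cap B_1(y)|\ge|E_{s_0+1}|\ge J(s_0+1)\ge1/C_R .
$$

Together with (4.3) and Poincaré's inequality, this gives $\int_{B_\varrho(y)}f\le C_R$. For $x\in B_R(x_0)$, the ball $B_r(x)$ thus contains a point where $f\le C_Rr^{-d}$. Hence $1\le w(x)\le Mr+\exp(C_Rr^{-d})$, which proves the claim. ∎

### 4.3. The gradient bound

Let $Q(y,p)=\frac12A(y)p\cdot p$, and let $D^2Q$ denote its Hessian in $(y,p)$, viewed as a quadratic form. For a symmetric matrix $X$, define

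$$
\mathcal B(y,p,X)=\sum_{l=1}^dD^2Q(y,p)\bigl[(\sigma e_l,X\sigma e_l)\bigr].
$$

This does not depend on the orthonormal basis $(e_l)$. Since $\sigma$ is Lipschitz,

$$
|\partial_kA\,p\cdot q|\le C\bigl(|p|_A|q|+|p||q|_A\bigr),\qquad|\operatorname{tr}(\partial_kA\,X)|\le C|\sigma X|. \tag{4.4}
$$

**Lemma 4.3.** *For every $\eta\in(0,1)$,*

$$
\mathcal B\ge\frac1{2d}\bigl(\operatorname{tr}(AX)+\operatorname{div}A\cdot p\bigr)^2-\eta\bigl(|p|^2+|\sigma X|^2\bigr)-C_\eta|p|_A^2 .
$$

*Proof.* It suffices to prove this with $C\eta$ in place of $\eta$.

Suppose first that $|p|=1$. For a unit vector $z\in\mathbb R^{2d}$ and $0<s<1$, nonnegativity of $Q$ and Taylor's formula give

$$
0\le Q((y,p)+sz)+Q((y,p)-sz)\le|p|_A^2+s^2D^2Q[z]+Cs^{2+\alpha}.
$$

Choose $s$ small, and then $\delta=\delta(\eta)>0$ small. Using the homogeneity of $Q$ in $p$, we find that the form

$$
\mathcal Q[(\xi,n)]=D^2Q[(\xi,n)]+\eta\bigl(|p|^2|\xi|^2+|n|^2\bigr)
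$$

is nonnegative whenever $|p|_A^2<\delta|p|^2$.

Assume this inequality. Take $(e_l)$ to be an eigenbasis of $A(y)$ at the given point, with eigenvalues $\lambda_l$. Apply the Cauchy–Schwarz inequality for $\mathcal Q$ to the vectors $(\sigma e_l,X\sigma e_l)$ and $(0,e_l)$. It gives

$$
\mathcal Q[(\sigma e_l,X\sigma e_l)]\ge\frac{\lambda_l}{\lambda_l+\eta}\bigl(\partial_lA\,p\cdot e_l+(\lambda_l+\eta)X_{ll}\bigr)^2\ge t_l^2,
$$

where

$$
t_l=\lambda_lX_{ll}+\frac{\lambda_l}{\lambda_l+\eta}\,\partial_lA\,p\cdot e_l .
$$

By (4.4) and the inequality $\eta\sqrt{\lambda_l}/(\lambda_l+\eta)\le\sqrt\eta$,

$$
\Bigl|\sum_lt_l-\operatorname{tr}(AX)-\operatorname{div}A\cdot p\Bigr|\le C\bigl(|p|_A+\sqrt\eta\,|p|\bigr).
$$

Sum over $l$ and use $\sum t_l^2\ge(\sum t_l)^2/d$. This proves the lemma in this case.

If instead $|p|_A^2\ge\delta|p|^2$, expanding $D^2Q$ gives

$$
\mathcal B\ge|\sigma X\sigma|^2-C|p|^2-C|p||\sigma X| .
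$$

We also have $(\operatorname{tr}(AX)+\operatorname{div}A\cdot p)^2\le2d|\sigma X\sigma|^2+C|p|^2$. Young's inequality and $|p|^2\le|p|_A^2/\delta$ complete the proof. ∎

**Proposition 4.2.** *For regular data in case* (b) *or* (c), *$|DS_tg|\le C$ for all $t\ge0$.*

*Proof.* Fix $T$, and let $M=\sup_{\mathbb R^d\times[0,T]}|Du|$. Choose $(x_0,t_0)$ in this strip with $|Du(x_0,t_0)|^2\ge M^2/2$. Write

$$
p=Du,\qquad N=|\sigma D^2u|,\qquad h=u-u(x_0,t_0),
$$

and let

$$
\mathcal L\phi=\phi_t-\operatorname{tr}(AD^2\phi)+D_pH(Du,x)\cdot D\phi .
$$

*Step 1: a differential inequality.* We work at points where $|p|\ge P:=2\Lambda(\Lambda+C_0)$. Differentiating the equation and using (4.4) gives $|\mathcal Lp|\le C(N+|p|)$. Hence

$$
\mathcal L\bigl(\tfrac12|p|^2\bigr)=p\cdot\mathcal Lp-N^2\le-\tfrac12N^2+C_1|p|^2. \tag{4.5}
$$

The chain rule gives

$$
\mathcal L\,Q(x,Du)=Ap\cdot\mathcal Lp+D_pH\cdot D_yQ-\mathcal B(x,p,D^2u).
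$$

By (4.4), the sum of the first two terms is at most $C|p|_A(N+|p|)$. The equation, (V3) and (2.1) give

$$
\operatorname{tr}(AD^2u)+\operatorname{div}A\cdot p=u_t+G(p,x)\ge\frac{|p|}{2\Lambda}-\Lambda|p|_A .
$$

Set $c_1=1/(16d\Lambda^2)$. Lemma 4.3 and Young's inequality show that, for every $\eta\in(0,1)$,

$$
\mathcal L\,Q(x,Du)\le-c_1|p|^2+\eta(N^2+|p|^2)+C_\eta|p|_A^2. \tag{4.6}
$$

Finally, $\mathcal Lh=D_pH\cdot p-H$, and so

$$
\mathcal L\bigl(\tfrac12h^2\bigr)\le-|p|_A^2+C|h||p|. \tag{4.7}
$$

Choose, in this order, $K_1=(C_1+2)/c_1$, $\eta=1/(2K_1)$ and $K_2=K_1C_\eta$. Define

$$
\Theta=\tfrac12|p|^2+K_1Q(x,Du)+\tfrac12K_2h^2 .
$$

By (4.5)–(4.7),

$$
\mathcal L\Theta\le-|p|^2+C_2|h||p|\qquad\text{where }|p|\ge P. \tag{4.8}
$$

*Step 2: localization.* Let $K_3=(1+K_1\Lambda^2)/2$, so that $\frac12|p|^2+K_1Q\le K_3|p|^2$. Let $\kappa=(8K_3)^{-1/2}$. For $R\ge1$ set

$$
\mathcal C=\overline B_R(x_0)\times[(t_0-R)^+,t_0],\qquad\psi=\frac{|x-x_0|^2}{R^2}+\frac{t_0-t}R .
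$$

On $\mathcal C$ we have $|\mathcal L\psi|\le C_3/R$. Fix $R$ large and $\theta$ small, so that

$$
2K_2\theta^2\le\tfrac18,\qquad2C_2\theta+K_3C_3/R<\kappa^2. \tag{4.9}
$$

By Lemma 4.2 and (V3), $|h|\le\theta M+C_{R,\theta}+C_0R$ on $\mathcal C$. Suppose, for a contradiction, that

$$
\theta M>C_{R,\theta}+C_0R\qquad\text{and}\qquad\kappa M>\max\{P,\Gamma\}. \tag{4.10}
$$

Then $|h|\le2\theta M$ on $\mathcal C$. At a maximum point of $\Phi=\Theta-K_3M^2\psi$ over $\mathcal C$,

$$
\tfrac14M^2\le\Phi\le K_3|p|^2+\tfrac18M^2-K_3M^2\psi .
$$

Thus $\psi<1$ and $|p|\ge\kappa M$ at that point. The first inequality excludes the lateral boundary and the time $t_0-R$. The second excludes the time $0$.

Therefore $\mathcal L\Phi\ge0$ at the maximum point. But (4.8) and (4.9) give

$$
\mathcal L\Phi\le\bigl(-\kappa^2+2C_2\theta+K_3C_3/R\bigr)M^2<0 .
$$

Hence (4.10) fails, which bounds $M$ independently of $T$. ∎

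## 5. Proofs of the main results

### 5.1. Convergence

*Proof of Theorem 2.1.* In case (a), Assumption 3.1 holds by Proposition 4.1.

In cases (b) and (c), let $\rho_n$ be an even mollifier supported in $B_{1/n}$, and set

$$
A^n=A*\rho_n+n^{-1}I,\qquad H^n=H*(\rho_n\otimes\rho_n).
$$

The associated function $G^n$ equals $G*(\rho_n\otimes\rho_n)$. By Jensen's inequality,

$$
\int|p|_{A(y-z)}\,\rho_n(z)\,dz\le|p|_{A^n(y)} .
$$

Thus $(A^n,H^n)$ satisfies (A1), (A2) and the same case of Assumption 2.1, with a larger $\Lambda$ that does not depend on $n$.

Given $g\in\mathcal D_\Gamma$, cut off $g-g(0)$ at scale $n$, mollify, and add $g(0)$. This gives regular initial data $g^n\in\mathcal D_{C\Gamma}$ that converge to $g$ locally uniformly. By Proposition 4.2 and (V3), the corresponding solutions are uniformly Lipschitz in $(x,t)$. By stability and uniqueness, they converge to $S_tg$. Hence $|DS_tg|\le C$, and Assumption 3.1 holds.

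Theorem 3.1 now gives every assertion except the coercivity of $\overline H$.

In cases (a) and (c), the function $p\cdot y-t(\Lambda^{-1}|p|-\Lambda)$ is a supersolution. Hence $\overline H(p)\ge\Lambda^{-1}|p|-\Lambda$.

In case (b), the approximation above shows that, for every unit vector $e$,

$$
u_t^\varepsilon-\varepsilon\operatorname{div}\bigl(A(x/\varepsilon)Du^\varepsilon\bigr)+C^{-1}e\cdot Du^\varepsilon\le C
$$

in distributions, with $C$ independent of $g$. Take $g(x)=p\cdot x$. The gradients $Du^\varepsilon$ are bounded, so the second term tends to zero in distributions. Thus $-\overline H(p)+C^{-1}e\cdot p\le C$ for every $e$, and $\overline H$ is coercive. ∎

### 5.2. Sharpness

*Proof of Theorem 2.2.* Let $\gamma:[0,\infty)\to[0,1]$ be smooth, supported in $[\frac1{10},\frac4{10}]$, and equal to $1$ on $[\frac2{10},\frac3{10}]$. On the cube $[-\frac12,\frac12]^d$, with $\hat y=y/|y|$, define

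$$
A(y)=\frac{\gamma(|y|)\,|y|}{d-1}\,(I-\hat y\otimes\hat y).
$$

Let $V$ be smooth, radial and nondecreasing in $|y|$, with $V=0$ for $|y|\le\frac2{10}$ and $V=1$ for $|y|\ge\frac3{10}$. Extend $A$ and $V$ periodically. Direct calculation gives

$$
\operatorname{div}A=-\gamma\hat y,\qquad\operatorname{tr}(AD^2V)=\gamma V'=|DV| .
$$

In particular, $G\ge(c-1)|p|-1$. If $c>1$, Theorem 2.1 applies.

Let $c\le1$ and $g=0$. The function $tV(x/\varepsilon)$ is a subsolution of (2.2), and it is the exact solution when $c=1$. Hence $u^\varepsilon(x,t)\ge t$ wherever $V(x/\varepsilon)=1$.

On the other hand, $A$ and $V$ vanish within distance $\frac1{10}$ of $\mathbb Z^d$. Where $x/\varepsilon$ lies in that set, the equation gives $u_t^\varepsilon\le0$, and so $u^\varepsilon\le0$.

Both sets meet every ball of radius $\varepsilon\sqrt d$. Therefore no sequence $u^{\varepsilon_n}$ with $\varepsilon_n\to0$ converges locally uniformly. The same argument applies to every translate of the medium. ∎

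## 6. Conclusion

Superlinear growth is not needed for the qualitative homogenization of convex viscous equations. Coercivity suffices for uniformly elliptic equations and for equations in divergence form. For degenerate equations in nondivergence form, it suffices together with (2.1), whose threshold cannot be lowered in general.

Two cases are not covered. Diffusions that are both controlled and degenerate fall under Theorem 3.1, but we have not verified Assumption 3.1 for them. In the degenerate semilinear case, Lemma 4.3 uses the continuity of $D^2A$, and we do not know whether a Lipschitz square root is enough.
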